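\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\renewcommand{\L}{\Lambda}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\lk}{lk}

\title[Visual RAAG subgroups in every dimension]{Visual right-angled Artin subgroups of right-angled Coxeter groups in every dimension}
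\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the visual right-angled Artin subgroups of right-angled Coxeter groups, with no hypothesis on the dimension, the index or the number of components. This solves a problem left open by Dani and Levcovitz. In dimension $d$, a finite-index visual RAAG subgroup has index exactly $2^d$, and one can be found, or shown not to exist, in polynomial time. We also prove that a visual subgroup which is abstractly isomorphic to a RAAG has a visual RAAG basis.
\end{abstract}
\maketitle

\section{Introduction}

A finite simplicial graph $\G$ determines a \emph{right-angled Artin group} (RAAG) and a \emph{right-angled Coxeter group} (RACG):
\[
A_\G=\langle V(\G)\mid [s,t]=1 \text{ if } s,t \text{ are adjacent}\rangle,
\qquad
W_\G=A_\G/\langle\!\langle s^2 : s\in V(\G)\rangle\!\rangle .
\]
The \emph{dimension} of $W_\G$ is the largest number of vertices in a clique of $\G$. We are interested in recognizing RAAGs inside RACGs, in the following sense.

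\begin{definition}[RAAG system, \cite{DL}]
Let $S$ be a finite generating set of a group $G$. Its \emph{commuting graph} $\D$ has vertex set $S$, with two distinct elements joined when they commute. The pair $(G,S)$ is a \emph{RAAG system} if the natural surjection $\phi\colon A_\D\to G$ is injective.
\end{definition}

Davis--Januszkiewicz embedded every RAAG as a finite-index subgroup of a RACG~\cite{DJ}. Many RACGs, however, are not even quasi-isometric to RAAGs; see \cite{CDEK} for a range of obstructions. To produce RAAGs in a given RACG, LaForge \cite{LaForge} proposed the following construction. Take a subgraph $\L$ of the complement graph $\G^c$, regard each edge $\{s,t\}$ of $\L$ as the element $st\in W_\G$ (in either order), and let $G$ be the subgroup generated by $E(\L)$. We call $G$ a \emph{visual subgroup}. It is a \emph{visual RAAG subgroup} if $(G,E(\L))$ is a RAAG system.

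\begin{qn}\label{qn}
For which $\G$ and $\L$ is $(G,E(\L))$ a RAAG system? When is it one of finite index?
\end{qn}

Dani--Levcovitz answered the second question when $W_\G$ is $2$-dimensional \cite[Theorem~A]{DL}, and the first when $\L$ has at most two components \cite[Theorem~C]{DL}. For three or more components they found further obstructions, observed that still others exist, and left open even the formulation of a complete list. Cashen--Edletzberger \cite{CE} later gave an algorithm that finds a suitable $\L$ of finite index, again in dimension two. We answer both parts of Question~\ref{qn} in general.

Adding isolated vertices to $\L$ does not change $G$, so \emph{we always assume that $\L$ contains every vertex of $\G$}. Let $V_1,\dots,V_k$ be the vertex sets of the components of $\L$. The vertices and edges of the $i$th component are said to have \emph{color} $i$. Let $\D$ be the commuting graph of $E(\L)$. For a set $I$ of colors, $\G_I$ and $\D_I$ are the subgraphs of $\G$ and $\D$ induced by the vertices with colors in $I$. A \emph{$\L$-square} is a $4$-cycle of $\G$ whose two diagonals are edges of $\L$. The \emph{cycle space} of a graph is its first rational homology group.

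\begin{introtheorem}\label{thmA}
Let $W_\G$ be a RACG of any dimension $d\ge 1$, and let $\L\subset\G^c$. The following are equivalent.
\begin{enumerate}
\item $(G,E(\L))$ is a RAAG system of finite index in $W_\G$.
\item $(G,E(\L))$ is a RAAG system, $k=d$, and $G$ is normal of index $2^d$.
\item $\L$ is a forest, and adjacent vertices of $\G$ have different colors. For $|I|=2$, the graph $\G_I$ is connected and its cycle space is spanned by $\L$-squares. For $|I|=3$, the cycle space of $\G_I$ is spanned by triangles.
\item Adjacent vertices of $\G$ have different colors, and $\G_I$ is connected for $|I|=2$. For $1\le|I|\le3$, the number of cliques of size $|I|$ in $\G_I$ equals the number of all cliques in $\D_I$, the empty clique included.
\end{enumerate}
\end{introtheorem}

For $d\le2$ this gives \cite[Theorem~A]{DL}, with a different list of conditions. In every dimension, (4) can be checked in polynomial time.

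Our second theorem removes the hypothesis on the index. It involves induced subgraphs of $\G$ which we call \emph{blocks}. There is one for each sequence of differently colored vertices, and it is obtained by repeatedly taking intersections and connected components (Definition~\ref{def:block}).

\begin{introtheorem}\label{thmB}
For any $\G$ and any $\L\subset\G^c$, the pair $(G,E(\L))$ is a RAAG system if and only if the following conditions hold.
\begin{enumerate}
\item[$\cR_1$:] $\L$ is a forest.
\item[$\cR_2$:] Adjacent vertices of $\G$ have different colors.
\item[$\cS$:] For $|I|=2$, the cycle space of $\G_I$ is spanned by $\L$-squares.
\item[$\cT$:] For every sequence of at least three differently colored vertices, the cycle space of its block is spanned by triangles.
\end{enumerate}
\end{introtheorem}

Theorem~\ref{thmA} examines only three colors at a time. No such bound is possible in Theorem~\ref{thmB}: for every $k\ge4$ there is a $\L$ with $k$ components which does not give a RAAG system, although any $k-1$ of its components do (Proposition~\ref{prop:many}).

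The group $G$ depends only on the coloring, and it could conceivably be a RAAG with respect to some basis that is not visible in $\G$. This possibility gives no new examples.

\begin{introtheorem}\label{thmC}
A visual subgroup $G$ is isomorphic to a RAAG if and only if $(G,E(\L'))$ is a RAAG system for some $\L'\subset\G^c$ whose components have the same vertex sets as those of $\L$.
\end{introtheorem}

As an application, we determine the graphs $\G$ to which Theorem~\ref{thmA} can be applied.

\begin{introtheorem}\label{thmD}
A $d$-dimensional RACG $W_\G$ has a finite-index visual subgroup isomorphic to a RAAG if and only if $V(\G)$ can be partitioned into independent sets $V_1,\dots,V_d$, carrying trees $T_i\subset\G^c$ with $V(T_i)=V_i$, so that:
\begin{enumerate}
\item[(a)] every maximal clique of $\G$ has $d$ vertices;
\item[(b)] $V_i\cup V_j$ induces a connected subgraph of $\G$ whenever $i\ne j$;
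\item[(c)] for each $i$ and each $u\notin V_i$, the neighbors of $u$ in $V_i$ span a subtree of $T_i$.
\end{enumerate}
In that case $\L=\bigcup T_i$ gives a finite-index RAAG system. There is an algorithm, polynomial in $|V(\G)|$, that finds such a $\L$ or reports that none exists.
\end{introtheorem}

For one-ended $2$-dimensional groups, the necessity of (c) is due to Cashen--Edletzberger \cite[Lemma~3.3]{CE}. Our results concern visual subgroups only, and do not decide which RACGs are commensurable to RAAGs. For instance, $D_\infty\times(\Z/2*(\Z/2)^2)$ is virtually a RAAG, but its graph fails (a).

The proof of \cite[Theorem~C]{DL} uses disk diagrams, whereas ours is homological. We build a compact classifying space for $G$, which plays the role of the completions of \cite{DL21}. The retractions of $W_\G$ that kill one color act on this space, and they split the homology of $G$ into the homologies of the blocks. In the finite-index case the space is a pullback from the linear model in the sense of \cite{DJ91}, and the splitting is a known Hochster-type formula; see \cite{Yu}. An argument of Stallings \cite{Stallings} then reduces the injectivity of $\phi$ to a computation of the second Betti number.

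\section{Background}

\subsection{Terminology and notation}
Throughout, $\G$ is a nonempty finite simplicial graph, $V=V(\G)$ and $W=W_\G$. Cliques are sets of vertices and may be empty. For $U\subset V$, we write $\G[U]$ for the induced subgraph, $L[U]$ for its flag complex, and $\lk(U)$ for the set of vertices adjacent to every vertex of $U$. The subgroup $W_U$ generated by $U$ is the RACG on $\G[U]$.

Homology has rational coefficients unless we say otherwise, and $b_n=\dim H_n$. Reduced homology comes from the augmented chain complex, so $\rH_{-1}$ of a complex vanishes exactly when the complex is nonempty. The cycle space of $\G[U]$ is spanned by triangles if and only if $H_1(L[U])=0$. For a group $G$, abelianization gives natural maps
\[
\alpha_n\colon H_n(G)\to H_n(G^{\mathrm{ab}})=\textstyle\bigwedge^nH_1(G).
\]

\subsection{Right-angled Coxeter groups}
The Davis complex $\Sigma$ is a CAT(0) cube complex with vertex set $W$ and one cube for each coset $gW_\sigma$, where $\sigma$ is a clique \cite{Davis}. We use the following standard fact (see \cite{Haglund, Wise}). A connected subcomplex of a CAT(0) cube complex whose vertex links are full subcomplexes of the ambient links is \emph{convex}. In particular it is contractible, and it contains every geodesic edge path between two of its vertices.

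\begin{lemma}[{\cite[Lemma~2.6]{DL}}]\label{lem:commute}
Let $\{s,s'\}$ and $\{t,t'\}$ be distinct edges of $\G^c$. Then $ss'$ commutes with $tt'$ if and only if $s,t,s',t'$ is a $4$-cycle in $\G$.
\end{lemma}

\subsection{Right-angled Artin groups}
We need the following properties of a RAAG $A=A_\D$.
\begin{enumerate}
\item[(A1)] $A$ is torsion-free and $V(\D)$ is a basis of $H_1(A)$. Each $\alpha_n$ is injective, and its image has as a basis the wedges of the cliques of size $n$. This is read off from the Salvetti complex \cite{Charney}.
\item[(A2)] A subset of $V(\D)$ generates the RAAG on the subgraph it induces, and $\langle P\rangle\cap\langle P'\rangle=\langle P\cap P'\rangle$ for $P,P'\subset V(\D)$. The centralizer of a vertex is generated by that vertex and its neighbors \cite{Charney, Servatius}.
\item[(A3)] The lower central series $\gamma_nA$ has trivial intersection, and each $\gamma_nA/\gamma_{n+1}A$ is torsion-free \cite{DK}.
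\end{enumerate}

The next lemma is a form of Stallings' theorem \cite{Stallings}.

\begin{lemma}\label{lem:stallings}
Let $A$ be a RAAG and $\phi\colon A\to G$ a surjection. If $H_1(\phi)$ is injective and $H_2(\phi)$ is surjective, then $\phi$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $N=\ker\phi$. Tensoring the exact sequence
\[
H_2(A;\Z)\to H_2(G;\Z)\to N/[A,N]\to H_1(A;\Z)\to H_1(G;\Z)
\]
with $\Q$ shows that $N/[A,N]$ is torsion. If $N\subset\gamma_nA$, then $[A,N]\subset\gamma_{n+1}A$, so the image of $N$ in $\gamma_nA/\gamma_{n+1}A$ is torsion and hence trivial. By induction $N$ lies in every $\gamma_nA$, and $N=1$ by (A3).
\end{proof}

\section{Visual RAAG subgroups of arbitrary index}\label{sec:visual}

In this section we prove Theorems~\ref{thmB} and~\ref{thmC}. Write $c(s)$ for the color of a vertex $s$, and $E_i$ for the set of edges of $\L$ of color $i$. Put $V_I=\bigcup_{i\in I}V_i$, and abbreviate $\G_{\{i,j\}}$ to $\G_{ij}$. Multiplying edges along paths in $\L$ shows that
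\[
G=\langle\, st : c(s)=c(t)\,\rangle .
\]
We begin with the two conditions that go back to LaForge.

\begin{lemma}[\cite{LaForge, DL}]\label{lem:R}
If $G$ is isomorphic to a RAAG, then $\cR_2$ holds. If $(G,E(\L))$ is a RAAG system, then $\cR_1$ holds as well.
\end{lemma}

\begin{proof}
Adjacent vertices $s,t$ of the same color give an element $st\in G$ of order two. The product of the edges around a cycle of $\L$ is trivial in $G$ but nonzero in $H_1(A_\D)$.
\end{proof}

\emph{For the rest of this section we assume $\cR_2$.} By Lemma~\ref{lem:commute}, adjacent vertices of $\D$ then have different colors. If $q_{ij}$ denotes the number of $\L$-squares in $\G_{ij}$, we get
\begin{equation}\label{eq:edges}
|E(\D)|=\sum_{i<j}q_{ij}.
\end{equation}

Let $M_i\subset\Q^{V_i}$ be the space of vectors with coefficient sum zero, and identify an edge $st\in E_i$ with $s-t\in M_i$. Condition $\cR_1$ says exactly that each $E_i$ is a basis of $M_i$. Write an edge of $\G_{ij}$ from $s\in V_i$ to $t\in V_j$ as $s\otimes t$. The cycle space $Z_{ij}$ of $\G_{ij}$ then consists of the tensors in $M_i\otimes M_j$ that are supported on edges of $\G$. The $\L$-square with diagonals $e$ and $f$ is $e\otimes f$. Under $\cR_1$ these squares are linearly independent, so
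\begin{equation}\label{eq:S}
\dim Z_{ij}\ge q_{ij},\quad\text{with equality for all $i\ne j$ if and only if $\cS$ holds.}
\end{equation}

We now define the subgraphs that appear in condition $\cT$.

\begin{definition}[Blocks]\label{def:block}
A \emph{rainbow word} is a word $w$ over $V$ whose letters have pairwise different colors. Let $c(w)$ be its set of colors, and let $w^{(i)}$ be the result of deleting the letter of color $i$, if there is one. For nonempty $w$ we define $B(w)\subset V_{c(w)}$ by induction on length. If $w$ is one letter of color $i$, then $B(w)=V_i$. Otherwise put
\[
C(w)=\{\,t\in V_{c(w)} : t\in B(w^{(i)})\text{ for all } i\in c(w)\setminus\{c(t)\}\,\}.
\]
This set contains the last letter of $w$, by induction. Let $B(w)$ be the vertex set of the component of $\G[C(w)]$ containing that letter. The \emph{block} of $w$ is $\G[B(w)]$.
\end{definition}

For example, the blocks of words of length two are the components of the graphs $\G_{ij}$.

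\begin{example}
The following configuration is from \cite[Section~3.1]{DL}. Let $\G$ consist of a $4$-cycle $s,t,s',t'$, a vertex $a$ joined to $s,s'$, and a vertex $a'$ joined to $t,t'$. Let $\L$ have edges $aa'$, $ss'$ and $tt'$. Then $\cR_1$, $\cR_2$ and $\cS$ hold. We have
\[
B(as)=\{a,s,s'\},\qquad B(at)=\{a',t,t'\},\qquad B(st)=\{s,s',t,t'\}.
\]
So the block of $ast$ is the $4$-cycle, and $\cT$ fails.
\end{example}

\subsubsection*{Proof outline}
We show that the cosets of rainbow words span a convex core for $G$ (Proposition~\ref{prop:core}). Its homology is a direct sum with one term for each vertex (Proposition~\ref{prop:homology}), and these terms are the homologies of the blocks (Lemma~\ref{lem:blocks}). Conditions $\cS$ and $\cT$ then say that $b_2(G)=b_2(A_\D)$, and Lemma~\ref{lem:stallings} applies.

\subsection{A convex core}
Let $\tau\colon W\to(\Z/2)^k$ send each vertex of color $i$ to the $i$th basis vector. We identify elements of $(\Z/2)^k$ with sets of colors. Since $G\subset\ker\tau$, every coset $x\in G\backslash W$ has a \emph{type} $\tau(x)$.

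Let $\rho_i\colon W\to W$ be the homomorphism that kills $V_i$ and fixes the other generators. The $\rho_i$ are commuting idempotents, and $\rho_i(G)\subset G$. They therefore act on $G\backslash W$ by $\rho_i(Gg)=G\rho_i(g)$. Put
\[
X=\{\,Gw : w\text{ is a rainbow word, possibly empty}\,\}.
\]
As $\rho_i(Gw)=Gw^{(i)}$, the map $\rho_i$ preserves $X$ and fixes each $x\in X$ with $i\notin\tau(x)$. For $x\in X$ let
\[
D(x)=\{\,s\in V : c(s)\in\tau(x)\text{ and }xs\in X\,\}.
\]

\begin{lemma}\label{lem:X}
Let $x\in X$ and $s\in V_i$.
\begin{enumerate}
\item If $i\notin\tau(x)$, then $xs\in X$.
\item If $s\in D(x)$, then $xs=\rho_i(x)$.
\item If $t$ is adjacent to $s$ and $xs,xt\in X$, then $xst\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Appending a letter of a new color to a rainbow word gives a rainbow word, which proves (1). In (2), we have $xs\in X$ and $i\notin\tau(xs)$, so $xs=\rho_i(xs)=\rho_i(x)$.

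In (3), the color $j$ of $t$ differs from $i$. If $j\notin\tau(x)$, apply (1) to $xs$ and $t$. If $i\notin\tau(x)$, apply (1) to $xt$ and $s$. In the remaining case (2) gives $xst=\rho_i(x)t=\rho_i(xt)\in X$.
\end{proof}

Let $\widetilde\Omega\subset\Sigma$ be the union of the cubes all of whose vertices $g$ satisfy $Gg\in X$, and let $\Omega=G\backslash\widetilde\Omega$.

\begin{prop}\label{prop:core}
The subcomplex $\widetilde\Omega$ is convex, and $\Omega$ is a finite $K(G,1)$. The $n$-cubes of $\Omega$ correspond bijectively to the pairs $(x,\sigma)$, where $x\in X$ and $\sigma\subset D(x)$ is a clique of size $n$.
\end{prop}

\begin{proof}
A rainbow word labels a path from $1$ in $\widetilde\Omega$, and so does each generator $st$ of $G$. Thus $\widetilde\Omega$ is connected. Suppose that $x\in X$, that $\sigma$ is a clique, and that $xs\in X$ for all $s\in\sigma$. Lemma~\ref{lem:X}(3) and induction on the length of $g$ show that $xg\in X$ for all $g\in W_\sigma$. So the vertex links of $\widetilde\Omega$ are full, and $\widetilde\Omega$ is convex.

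By $\cR_2$, the map $\tau$ identifies each cube of $\Sigma$ with a face of $[0,1]^k$. As $G$ preserves $\tau$, an element of $G$ that stabilizes a cube fixes its vertices and is trivial. Hence $G$ acts freely. A cube $gW_\sigma$ has a unique vertex whose type contains all colors of $\sigma$. Recording the coset $x$ of this vertex gives the stated bijection.
\end{proof}

\subsection{Homology}
The homomorphism $\rho_i$ extends to a cellular map of $\Sigma$, which projects $gW_\sigma$ onto $\rho_i(g)W_{\sigma\setminus V_i}$. This descends to a map of $\Omega$ inducing $\rho_i$ on $G$. On the cellular chains of $\Omega$, and on $H_*(G)$, the operators
\[
\pi_I=\prod_{i\in I}(1-\rho_i)\prod_{i\notin I}\rho_i
\]
are orthogonal idempotents with sum $1$.

\begin{prop}\label{prop:homology}
For each set of colors $I$ and each $n\ge0$,
\[
\pi_IH_n(G)\cong\bigoplus_{x\in X,\ \tau(x)=I}\rH_{n-1}(L[D(x)]).
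\]
\end{prop}

\begin{proof}
Orient the cubes as faces of $[0,1]^k$. If $\sigma=\{s_1,\dots,s_n\}$ is listed in order of color, then
\[
\partial(x,\sigma)=\sum_{m=1}^n(-1)^{m-1}\big((x,\sigma\setminus s_m)-(xs_m,\sigma\setminus s_m)\big).
\]
The chain $\rho_i(x,\sigma)$ is zero if $\sigma$ meets $V_i$, and is $(\rho_i(x),\sigma)$ otherwise. Define $[x,\sigma]=\pi_{\tau(x)}(x,\sigma)$. This equals $(x,\sigma)$ plus a combination of cubes $(y,\sigma)$ with $\tau(y)\subsetneq\tau(x)$. So the chains $[x,\sigma]$ form a basis, and those with $\tau(x)=I$ span the image of $\pi_I$.

The cube $(xs_m,\sigma\setminus s_m)$ is fixed by $\rho_{c(s_m)}$, so it is killed by $\pi_{\tau(x)}$. Hence
\[
\partial[x,\sigma]=\sum_{m=1}^n(-1)^{m-1}[x,\sigma\setminus s_m].
\]
For fixed $x$, these chains form the augmented chain complex of $L[D(x)]$, shifted by one degree.
\end{proof}

There is exactly one $x\in X$ of type $\{i\}$, and it has $D(x)=V_i$. Its summand of $H_1(G)$ is $M_i$, and the class of $st$, for $s,t\in V_i$, is $s-t$. Since these elements generate $G$, all other summands of $H_1(G)$ vanish. We conclude that
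\begin{equation}\label{eq:H1}
H_1(G)=\bigoplus_iM_i,\qquad\text{and $\G[D(x)]$ is connected whenever $|\tau(x)|\ge2$.}
\end{equation}

\begin{lemma}\label{lem:blocks}
$D(Gw)=B(w)$ for every nonempty rainbow word $w$.
\end{lemma}

\begin{proof}
We induct on length, the case of one letter having just been noted. Let $w$ be longer and put $x=Gw$. By induction, $B(w^{(i)})=D(\rho_i(x))$ for $i\in c(w)$.

If $t\in D(x)$ and $i\ne c(t)$, then $\rho_i(x)t=\rho_i(xt)\in X$. Thus $D(x)\subset C(w)$. The set $D(x)$ contains the last letter of $w$, and it is connected by \eqref{eq:H1}. It remains to show that if $t\in C(w)$ is adjacent to some $s\in D(x)$, then $t\in D(x)$. Put $y=xs=\rho_{c(s)}(x)$. Then $ys=x\in X$, and $yt\in X$ because $t\in C(w)$. By Lemma~\ref{lem:X}(3), $xt=yst\in X$.
\end{proof}

For $i<j$ we regard $M_i\otimes M_j$ as a subspace of $\bigwedge^2H_1(G)$.

\begin{lemma}\label{lem:alpha}
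The map $\alpha_2$ takes $\pi_{\{i,j\}}H_2(G)$ isomorphically onto $Z_{ij}$. If $|I|>n$, then $\alpha_n$ vanishes on $\pi_IH_n(G)$.
\end{lemma}

\begin{proof}
For $x\in X$ of type $\{i,j\}$, the set $D(x)$ spans a component of $\G_{ij}$ by Lemma~\ref{lem:blocks}. A vertex $t\in V_j$ lies in $D(x)$ for exactly one such $x$, because $xt$ must be the unique element of $X$ of type $\{i\}$. The same holds for vertices of $V_i$. So Proposition~\ref{prop:homology} identifies $\pi_{\{i,j\}}H_2(G)$ with $Z_{ij}$, the edge $s\otimes t$ corresponding to the square $(x,\{s,t\})$.

Let $\Omega_i\subset\Omega$ be the graph formed by the vertices of types $\emptyset$ and $\{i\}$ and the edges between them, which are labeled by $V_i$. The composite of the $\rho_l$ with $l\ne i$ retracts $\Omega$ onto $\Omega_i$. The resulting map $\Omega\to\prod_i\Omega_i$ is an isomorphism on $H_1$, and it sends the square above to the product of the edges $s$ and $t$. On this product of graphs, $\alpha_2$ is the inclusion of $\bigoplus_{i<j}M_i\otimes M_j$. The first assertion follows by naturality.

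On $H_1(G)$, the map $\rho_i$ kills $M_i$ and fixes the other summands. Consider a wedge of $n$ vectors, each lying in one of the summands. If $|I|>n$, it omits some color $i\in I$, so it is fixed by $\bigwedge^n\rho_i$. Hence the operator $\pi_I$ formed from the maps $\bigwedge^n\rho_i$ is zero. As $\alpha_n$ is natural, the second assertion follows.
\end{proof}

\subsection{RAAG systems}

\begin{prop}\label{prop:count}
Suppose that $\cR_1$ and $\cR_2$ hold. Then $|E(\D)|\le b_2(G)$, with equality if and only if $(G,E(\L))$ is a RAAG system.
\end{prop}

\begin{proof}
By $\cR_1$ and \eqref{eq:H1}, the map $H_1(\phi)$ is an isomorphism. By (A1) and the naturality of $\alpha_2$, the map $H_2(\phi)$ is injective. Its domain has dimension $|E(\D)|$, which gives the inequality. Equality holds exactly when $H_2(\phi)$ is surjective, and by Lemma~\ref{lem:stallings} this happens exactly when $\phi$ is an isomorphism.
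\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lem:R} we may assume $\cR_1$ and $\cR_2$. Types with at most one color contribute nothing to $H_2(G)$. So Proposition~\ref{prop:homology}, Lemma~\ref{lem:alpha} and \eqref{eq:edges} give
\[
b_2(G)-|E(\D)|=\sum_{i<j}\big(\dim Z_{ij}-q_{ij}\big)+\sum_{x\in X,\ |\tau(x)|\ge3}b_1(L[D(x)]).
\]
Every term is nonnegative. The first sum vanishes if and only if $\cS$ holds, by \eqref{eq:S}. The second vanishes if and only if $\cT$ holds, by Lemma~\ref{lem:blocks}. Now apply Proposition~\ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Only the forward implication needs proof. Suppose $G\cong A_{\D'}$, so that $\cR_2$ holds. In this proof we extend scalars to $\mathbb C$. Put $H=H_1(G)=\bigoplus M_i$ and $R=\alpha_2(H_2(G))$. By Lemma~\ref{lem:alpha}, $R=\bigoplus_{i<j}Z_{ij}$. By (A1), $\dim R=b_2(G)$, and $H$ has a basis $Y$ such that $R$ is spanned by wedges of pairs of elements of $Y$.

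We first arrange that each element of $Y$ lies in a single $M_i$. The stabilizer $P$ of $R$ in $GL(H)$ is a linear algebraic group. It contains the torus of maps that are diagonal in the basis $Y$. This torus is maximal in $GL(H)$, and hence in $P$. The group $P$ also contains the torus of maps that act by a scalar on each $M_i$. Every torus of $P$ lies in a maximal one, and the maximal tori of $P$ are conjugate \cite[11.3]{Borel}. So for some $g\in P$, the second torus is diagonal in the basis $gY$. We replace $Y$ by $gY$.

Each $y\in Y$ is now a vector in some $M_i$, and so is a linear combination of differences $s-t$ of vertices in its support. Expand the nonzero wedge $\bigwedge_{y\in Y}y$ multilinearly. Some term is nonzero, so we can choose one such difference $e_y$ for each $y$ in such a way that the $e_y$ form a basis of $H$. They are therefore the edges of a forest $\L'\subset\G^c$ whose components have vertex sets $V_1,\dots,V_k$.

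There are $b_2(G)$ pairs $\{y,y'\}\subset Y$ with $0\ne y\wedge y'\in R$. For such a pair, $y\in M_i$ and $y'\in M_j$ with $i\ne j$, and $y\otimes y'\in Z_{ij}$. Thus every vertex in the support of $y$ is adjacent to every vertex in the support of $y'$, and the edges $e_y$ and $e_{y'}$ commute. The commuting graph of $E(\L')$ therefore has at least $b_2(G)$ edges. By Proposition~\ref{prop:count}, $(G,E(\L'))$ is a RAAG system.
\end{proof}

\section{Visual RAAG subgroups of finite index}\label{sec:finite}

We now prove Theorem~\ref{thmA}. It requires two more conditions.

\begin{definition}[Conditions $\cF$ and $\cT_3$]
Condition $\cF$ holds if $\G_{ij}$ is connected for all $i\ne j$. Condition $\cT_3$ holds if the cycle space of $\G_I$ is spanned by triangles whenever $|I|=3$.
\end{definition}

With our convention on isolated vertices, $\cF$ combines the conditions $\cF_1$ and $\cF_2$ of \cite{DL}. Condition $\cT_3$ does not follow from the conditions on pairs of colors.

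\begin{example}
Let $\G$ be the prism formed by the triangles $rst$ and $r's't'$ and the edges $rs'$, $st'$ and $tr'$. Let $\L$ have edges $rr'$, $ss'$ and $tt'$. Each $\G_{ij}$ is a path, so $\cR_1$, $\cR_2$, $\cS$ and $\cF$ hold. But $\G$ has only two triangles and its cycle space has dimension four, so $\cT_3$ fails.
\end{example}

\begin{prop}\label{prop:index}
Assume $\cR_2$. Then $G$ has finite index if and only if $\cF$ holds. In that case $G=\ker\tau$, and $B(w)=V_{c(w)}$ for every nonempty rainbow word $w$.
\end{prop}

\begin{proof}
Suppose $G$ has finite index. Let $s\in V_i$ and $t\in V_j$ be non-adjacent, with $i\ne j$, and choose $n\ge2$ with $(st)^n\in G$. The word $(st)^n$ is geodesic, so its path lies in $\widetilde\Omega$ by Proposition~\ref{prop:core}. In particular $Gsts\in X$. Thus $s\in D(Gst)=B(st)$, which means that $s$ and $t$ lie in one component of $\G_{ij}$. This proves $\cF$.

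Conversely, assume $\cF$. Then $\G_I$ is connected for all $|I|\ge2$, and induction gives $B(w)=V_{c(w)}$. By Lemmas~\ref{lem:X}(1) and~\ref{lem:blocks}, the set $X$ is closed under right multiplication by $V$, so $X=G\backslash W$. The only element of $X$ of type $\emptyset$ is $G$. Hence $G=\ker\tau$.
\end{proof}

Continue to assume $\cR_2$. For a clique $\sigma$ and a set $I$ of colors not occurring in $\sigma$, put $L_I(\sigma)=L[V_I\cap\lk(\sigma)]$ and $L_I=L[V_I]$. Let $l$ be a color occurring in neither $I$ nor $\sigma$. Then $L_{I\cup l}(\sigma)$ is obtained from $L_I(\sigma)$ by coning off $L_I(\sigma\cup p)$ for each $p\in V_l\cap\lk(\sigma)$. For $n\ge-1$ this gives an exact sequence
\begin{equation}\label{eq:les}
\rH_{n+1}(L_I(\sigma))\to\rH_{n+1}(L_{I\cup l}(\sigma))\to\bigoplus_p\rH_n(L_I(\sigma\cup p))\to\rH_n(L_I(\sigma)).
\end{equation}

A \emph{gallery} is a sequence of maximal cliques, each obtained from the previous one by exchanging one vertex.

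\begin{lemma}\label{lem:links}
Suppose that $G$ has finite index and is isomorphic to a RAAG. Then $\rH_n(L_I(\sigma))=0$ whenever $n<|I|-1$. Consequently every maximal clique of $\G$ has $k$ vertices, and any two maximal cliques are joined by a gallery.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:homology} and~\ref{prop:index} and Lemma~\ref{lem:blocks}, we have $\rH_n(L_I)\cong\pi_IH_{n+1}(G)$. For $n+1<|I|$ this vanishes, by Lemma~\ref{lem:alpha} and the injectivity of $\alpha_{n+1}$. This is the case $\sigma=\emptyset$. The general case follows by induction on $|\sigma|$ from the last three terms of \eqref{eq:les}.

Taking $|I|=1$ shows that every clique extends by a vertex of any missing color. Taking $I$ to be the set of all missing colors shows that $\G[\lk(\sigma)]$ is connected when $|\sigma|\le k-2$. We now show, by descending induction on $|\sigma|$, that any two maximal cliques containing $\sigma$ are joined by a gallery. This is clear if $|\sigma|\ge k-1$. Otherwise it holds for each $\sigma\cup p$ with $p\in\lk(\sigma)$. If $p,p'\in\lk(\sigma)$ are adjacent, then some maximal clique contains both $\sigma\cup p$ and $\sigma\cup p'$. Connectedness of $\G[\lk(\sigma)]$ completes the induction.
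\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Each of the four statements implies $\cR_2$ and $\cF$, by Lemma~\ref{lem:R} and Proposition~\ref{prop:index}. We may therefore assume both. Then $G=\ker\tau$ has index $2^k$, and $\cT$ says that $H_1(L_I)=0$ for all $|I|\ge3$. Statement (3) says that $\cR_1$, $\cS$ and $\cT_3$ hold.

Lemma~\ref{lem:links} shows that (1) implies $k=d$, so (1) and (2) are equivalent. Theorem~\ref{thmB} shows that (1) implies (3).

\emph{(3) implies (1).} We must deduce $\cT$ from $\cT_3$. Let $i,j,l$ be distinct colors and let $p\in V_l$. By $\cF$, the vertex $p$ has neighbors of every color other than $l$. By $\cT_3$, $\cF$ and \eqref{eq:les} with $n=0$, the complex $L_{\{i,j\}}(p)$ is connected. It follows that $L_I(p)$ is connected whenever $|I|\ge2$ and $l\notin I$. By \eqref{eq:les} again, $H_1(L_I)\to H_1(L_{I\cup l})$ is surjective for such $I$. Induction on $|I|$ now gives $\cT$.

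\emph{(3) is equivalent to (4).} Let $f_J$ and $q_J$ be the numbers of cliques with color set $J$ in $\G$ and in $\D$, respectively. Statement (4) says that
\begin{equation}\label{eq:cliques}
f_I=\sum_{J\subset I}q_J
\end{equation}
for $|I|\le3$. For $I=\{i\}$ this reads $|V_i|=1+|E_i|$, so these equations amount to $\cR_1$. Assume them. Since $\G_{ij}$ is connected,
\[
\dim Z_{ij}=f_{\{i,j\}}-1-|E_i|-|E_j|.
\]
By \eqref{eq:S}, the equations with $|I|=2$ amount to $\cS$. Assume these as well, and let $I=\{i,j,l\}$.

The group $H_2(L_I)$ consists of the tensors $z\in M_i\otimes M_j\otimes M_l$ that are supported on triangles of $\G$. Expand $z$ in the basis of tensors $e\otimes e'\otimes e''$, with $e\in E_i$, $e'\in E_j$ and $e''\in E_l$. Applying any linear functional to the last factor of $z$ gives an element of $Z_{ij}$. So, by $\cS$, the edges $e$ and $e'$ commute in every term that occurs. By symmetry $e,e',e''$ span a triangle of $\D$. Conversely, each triangle of $\D$ gives a tensor supported on triangles of $\G$. Hence $b_2(L_I)=q_I$.

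As $L_I$ is connected, its reduced Euler characteristic is
\[
b_2(L_I)-b_1(L_I)=\sum_{J\subset I}(-1)^{3-|J|}f_J=f_I-\sum_{J\subsetneq I}q_J,
\]
where the last step uses \eqref{eq:cliques} for the proper subsets of $I$. Thus $b_1(L_I)=\sum_{J\subset I}q_J-f_I$, and the equations with $|I|=3$ amount to $\cT_3$.
\end{proof}

\section{Applications}

\subsection{RACGs with a finite-index visual RAAG}
We prove Theorem~\ref{thmD}. Suppose that $\cR_1$, $\cR_2$ and $\cF$ hold, and let $T_i$ be the tree of $\L$ on $V_i$. For a vertex or an edge of $\L$, write $N_i(\cdot)$ for the set of vertices of $V_i$ that are adjacent in $\G$ to that vertex, or to both ends of that edge. For $U\subset V_i$, let $\kappa(U)$ be the number of components of the forest that $U$ induces in $T_i$.

\begin{lemma}\label{lem:identity}
For $i\ne j$,
\[
\dim Z_{ij}-q_{ij}=\sum_{u\in V_j}\big(\kappa(N_i(u))-1\big)+\sum_{e\in E_i}\big(\kappa(N_j(e))-1\big).
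\]
\end{lemma}

\begin{proof}
Let $m=\sum_{e\in E_i}|N_j(e)|$. The number of components of a forest is its number of vertices minus its number of edges. Hence $\sum_u\kappa(N_i(u))=|E(\G_{ij})|-m$ and $\sum_e\kappa(N_j(e))=m-q_{ij}$. Add these equations and subtract $|V_j|+|E_i|=|V_i|+|V_j|-1$.
\end{proof}

Call a pair of distinct vertices of the same color \emph{good} if it has a common neighbor of every other color. The main step is to make all edges of $\L$ good.

\begin{lemma}\label{lem:good}
Suppose that $G$ has finite index and is isomorphic to a RAAG. Then $\L$ can be chosen, without changing the coloring, so that $(G,E(\L))$ is a RAAG system and every edge of $\L$ is good.
\end{lemma}

\begin{proof}
By Theorem~\ref{thmC}, some forest with the given coloring yields a RAAG system. Choose one with the largest number of good edges, and suppose that $e=aa'\in E_l$ is not good. Let $h\colon V_l\to\{0,1\}$ be the indicator function of the component of $T_l\setminus e$ containing $a$. Let $F$ be the set of neighbors of $e$ in $\D$, and let $S\subset V$ be the set of endpoints of the edges in $F$. Let $J$ be the set of colors not occurring in $S$, and put $U=\lk(S)$. Then $a,a'\in U\subset V_J$.

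\emph{Step 1: $U$ contains a vertex of each color $j\in J$.} We may assume $j\ne l$. Define a linear map $\eta$ from the $1$-chains of $\G_{lj}$ to $\Q^{V_j}$ by $\eta(s\otimes u)=h(s)u$. No $\L$-square in $\G_{lj}$ has $e$ as a diagonal, so $\eta$ kills all of these squares. By $\cS$, it kills $Z_{lj}$. Thus all paths from $a$ to $a'$ in $\G_{lj}$ have the same image $y$. The coefficient sum of $y$ is $h(a)-h(a')=1$, so we can choose a vertex $u$ in the support of $y$. This vertex lies on every such path. For each $b\in S$, Lemma~\ref{lem:links} provides such a path inside $L_{\{l,j\}}(b)$. Therefore $u$ is adjacent to every $b\in S$.

\emph{Step 2: the coloring of $\G[U]$ defines a finite-index subgroup of $W_U$ that is a RAAG.} This is clear if $F=\emptyset$, so assume otherwise. Let $F^\perp$ be the set of edges of $\L$ with both ends in $U$. An element $g\in G\cap W_U$ commutes with every edge in $F$. By (A2) and Lemma~\ref{lem:commute}, it lies in $\langle F\cup F^\perp\rangle$. The composite of the $\rho_i$ with $i\notin J$ kills $F$, and fixes both $g$ and $F^\perp$. So $g\in\langle F^\perp\rangle$. The inclusions
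\[
\langle F^\perp\rangle\subset\langle\, st : s,t\in U,\ c(s)=c(t)\,\rangle\subset G\cap W_U
\]
are therefore equalities. The first group is a RAAG, and the last has finite index in $W_U$.

\emph{Step 3: replacing $e$.} By Steps 1 and 2 and Lemma~\ref{lem:links}, each maximal clique of $\G[U]$ has color set $J$, and a gallery in $\G[U]$ leads from one containing $a$ to one containing $a'$. At some step of this gallery, a vertex $p\in V_l$ with $h(p)=1$ is exchanged for a vertex $p'\in V_l$ with $h(p')=0$. The remaining vertices of that clique, together with $S$, are common neighbors of $p$ and $p'$. So $pp'$ is good, and it commutes with every edge in $F$.

Replacing $e$ by $pp'$ produces another tree on $V_l$ and does not decrease $|E(\D)|$. By Proposition~\ref{prop:count}, the new forest yields a RAAG system. It has more good edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
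\emph{Necessity.} Choose $\L$ as in Lemma~\ref{lem:good}. Lemma~\ref{lem:links} gives $k=d$ and (a), and Proposition~\ref{prop:index} gives (b). All the sets $N_i(u)$ and $N_j(e)$ in Lemma~\ref{lem:identity} are nonempty, so every term on the right-hand side is nonnegative. The left-hand side vanishes by $\cS$. Hence $\kappa(N_i(u))=1$, which is (c).

\emph{Sufficiency.} The forest $\L=\bigcup T_i$ satisfies $\cR_1$, $\cR_2$ and $\cF$. Let $e\in E_i$ and $j\ne i$. A path in $\G_{ij}$ between the ends of $e$ passes through a vertex of $V_j$ with neighbors in both components of $T_i\setminus e$. By (c), this vertex is adjacent to both ends of $e$. So $N_j(e)$ is a nonempty intersection of two subtrees, and $\kappa(N_j(e))=1$. Lemma~\ref{lem:identity} now gives $\cS$.

To check $\cT_3$, we use Helly's property: finitely many subtrees of a tree that meet pairwise have a common vertex. Note that if $s,t\notin V_j$ are joined by an edge of $\G$ or of $\L$, then $N_j(s)$ meets $N_j(t)$. This follows from (a) in the first case and from the previous paragraph in the second.

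Let $i,j,l$ be distinct colors and let $p\in V_l$. If $aa'\in E_i$ has both ends in $N_i(p)$, then $N_j(a)$, $N_j(a')$ and $N_j(p)$ have a common vertex. So $N_i(p)$ lies in one component of $L_{\{i,j\}}(p)$. The same is true of $N_j(p)$, and (a) provides an edge between these two sets. Thus $L_{\{i,j\}}(p)$ is connected. By \eqref{eq:les} and $\cS$, the $\L$-squares of $\G_{ij}$ span $H_1(L_{\{i,j,l\}})$. By Helly's property, the four vertices of such a square have a common neighbor in $V_l$, so the square is a sum of triangles. This proves $\cT_3$, and Theorem~\ref{thmA} applies.

\emph{The algorithm.} Find a maximal clique greedily and give its vertices distinct colors. No further colors will be used. As long as some uncolored vertex has colored neighbors of all colors but one, give it the missing color. If this does not end in a proper coloring of $\G$, report failure. Otherwise, weight each pair of vertices in $V_i$ by its number of common neighbors, and let $T_i$ be a spanning tree of maximum weight in the complete graph on $V_i$. Output $\L=\bigcup T_i$ if it satisfies Theorem~\ref{thmA}(4), and report failure if it does not. All of this takes polynomial time, and any forest that is output gives a finite-index RAAG system.

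Suppose that a partition and trees satisfying (a)--(c) exist. After permuting colors, the partition agrees with our coloring on the first clique, and every later assignment is forced. The procedure colors every vertex, since by Lemma~\ref{lem:links} any maximal clique is reached from the first one by a gallery. A tree on $V_i$ has weight
\[
\sum_{u\notin V_i}\big(|N_i(u)|-\kappa(N_i(u))\big)\le\sum_{u\notin V_i}\big(|N_i(u)|-1\big),
\]
with equality exactly when it satisfies (c). (This is the classical maximum-weight construction of join trees \cite{BG}.) So the trees chosen by the algorithm satisfy (c), and the algorithm succeeds.
\end{proof}

We can also say which RAAGs occur in a given dimension. When every vertex of $\D$ has its own color, the construction below is that of Davis--Januszkiewicz \cite{DJ}.

\begin{cor}
For $d\ge1$, a RAAG $A_\D$ is isomorphic to a finite-index visual subgroup of some $d$-dimensional RACG if and only if $\D$ has chromatic number at most $d$.
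\end{cor}

\begin{proof}
Suppose $A_\D$ is such a subgroup. A RAAG determines its defining graph \cite{Droms}, so by Theorems~\ref{thmC} and~\ref{thmA}, the graph $\D$ is the commuting graph of a forest with $d$ components. These components color $\D$ properly.

Conversely, color $\D$ properly with colors $1,\dots,d$. Form $\G$ from $\D$ by adding a vertex $o_i$ of each color $i$, and joining $o_i$ to all old and new vertices of other colors. Let $T_i$ be the star on $V_i$ centered at $o_i$. Conditions (a)--(c) are immediate. By Lemma~\ref{lem:commute}, distinct edges $o_iv$ and $o_jv'$ commute exactly when $v$ and $v'$ are adjacent in $\D$.
\end{proof}

\subsection{Obstructions involving arbitrarily many components}
We finish by showing that, in infinite index, RAAG systems cannot be detected by examining a bounded number of components at a time.

\begin{prop}\label{prop:many}
For every $k\ge4$ there are a graph $\G$ and a forest $\L\subset\G^c$ with $k$ components such that $(G,E(\L))$ is not a RAAG system, but the edges of any $k-1$ components freely generate a free group.
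\end{prop}

\begin{proof}
We build a properly colored graph in which each vertex also has a \emph{level}, which is a set of colors. Start with a cycle $\gamma$ with vertices $s_1,\dots,s_k$, where $s_i$ has color $i$ and level $\{1,\dots,k\}$. At any moment, let $U_I$ be the set of vertices whose color is in $I$ and whose level contains $I$.

Treat the sets $I$ with $2\le|I|<k$ one at a time, larger sets first. At stage $I$, as long as $U_I$ induces a disconnected graph, join two of its components by a path. The interior vertices of this path are new and have level $I$. They are colored so that the coloring stays proper, using every color of $I$ and no other. Each path reduces the number of components, and later stages do not change the graph induced by $U_I$.

Let $\G$ be the result, and let $\L$ consist of a tree on each color class. By construction, the level of a vertex contains its own color and the colors of all its neighbors.

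Let $w_I$ be the subword of $s_1\cdots s_k$ with color set $I$. We claim that $U_I\subset B(w_I)$. This is clear for $|I|=1$. For larger $I$ we have $U_I\setminus V_i\subset U_{I\setminus i}$ for each $i\in I$, so $U_I\subset C(w_I)$ by induction. As $U_I$ is connected and contains the letters of $w_I$, the claim follows. In particular, $\gamma$ lies in the block of $s_1\cdots s_k$.

Next we show that no other cycle $\gamma'$ lies in a block. Otherwise, let $\beta$ be the last path added that has an interior vertex on $\gamma'$, and say it was added at stage $I$. Then $\gamma'$ lies in the graph built up to and including $\beta$, and so contains all of $\beta$. By Definition~\ref{def:block}, two vertices of a block with different colors $i$ and $j$ lie in one component of $\G_{ij}$. Each of them therefore has a neighbor of the other's color. Hence the level of each vertex of $\gamma'$ contains every color on $\gamma'$. Applied to an interior vertex of $\beta$, this shows that the set of colors on $\gamma'$ is exactly $I$. So $\gamma'$ lies in $U_I$. This is impossible, because $\beta$ joined two different components.

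Thus the block of $s_1\cdots s_k$ contains a cycle but no triangle, and $\cT$ fails. For a proper subset $I$ of the colors, all blocks of $\G_I$ are forests. In particular the graphs $\G_{ij}$ are forests and $\D$ has no edges. Theorem~\ref{thmB}, applied to $\G$ and to $\G_I$, gives the two assertions.
\end{proof}

\end{document}
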